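\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Ass}{Assumption}[section]
\newtheorem{Eg}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Bro}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\oas}[1]{o_{\mathrm{a.s.}}(#1)}

\title{\textbf{A Short Proof of the Nonstationary Almost Sure\\ Invariance Principle under Functional Dependence}}
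\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, for every moment order $p>2$, of the almost sure invariance principle (ASIP) of \citet{GL} for nonstationary time series under the functional dependence measure (FDM) framework. We replace the partial sums by a reversed martingale and divide its increments by the target rate. The ASIP then reduces to the almost sure convergence of one random series. On a martingale, the conditioning argument of Berkes, Liu and Wu preserves the variance exactly, which removes the variance regularization from the proof. Apart from textbook facts, we use only Sakhanenko's inequality for independent variables. The argument needs no stochastic dominance condition, allows slower decay of dependence, and gives the error $\oas{x_n}$ for every non-decreasing sequence with $\sum_n x_n^{-p}<\infty$.

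\vspace{1em}
\noindent\textbf{Keywords:} functional dependence measure, nonstationary almost sure invariance principle, reversed martingale, strong Gaussian approximation
\end{abstract}

\section{Introduction}\label{sec:intro}
\noindent An analyst who inspects a time series after each new observation needs a Gaussian approximation that holds along the whole sample path. An almost sure invariance principle (ASIP) provides one, by constructing a Brownian motion that stays close to the partial sums. \citet{WS} used such couplings to build asymptotic confidence sequences for independent and martingale data. \citet{GL} carried this program over to nonstationary time series in the functional dependence measure (FDM) framework of \citet{Wu05}. Their main theorem assumes $p>2$ moments, polynomial decay of dependence and stochastic dominance. It places the $n$-th centered partial sum within $\oas{n^{1/p}\sqrt{\log n}}$ of a Brownian motion evaluated at the variance of that sum.

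Their proof is long. It divides time into triadic groups, makes three reductions and two Gaussian approximations in each group, corrects the resulting variance in three stages, and then solves a system of constraints on the tuning exponents. It also imports maximal and Rosenthal-type inequalities for dependent sequences. This raises the question of how much of that work the theorem requires. We show that most of it can be avoided.

\vspace{1em}
\noindent\textbf{Our Approach and Contributions.} We make three changes. First, we pass to a reversed martingale before doing anything else. Its variance differs from the target by a bounded amount, and its increments are orthogonal. The Gaussian approximation of the blocks then has exactly the variance of the blocks, and the other approximations only rescale independent normal variables. Second, we divide the $j$-th increment by the target rate $x_j$ and prove that a series converges. Kronecker's lemma finishes the proof, so the triadic groups and the gaps between them disappear. Third, we truncate the martingale projections instead of the observations, each at a level proportional to its own dependence coefficient. Rosenthal's inequality for independent variables then suffices, and the block exponent only has to lie in one explicit interval.

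The resulting Theorem~\ref{thm:main} contains both the main-text and the general-$p$ versions of the theorem of \citet{GL}. It has weaker assumptions and a smaller error.

\vspace{1em}
\noindent\textbf{Literature.} Optimal rates for independent variables go back to \citet{KMT1,KMT2} and \citet{Sak85}. Under dependence, martingale approximation \citep{Gordin} followed by Skorokhod embedding gives good rates (e.g., \citealp{Wu07,CM}), but does not go below $n^{1/4}$. \citet{BLW} reached the rate $n^{1/p}$ for all $p>2$ in the stationary case. Their scheme was adapted to other coupling coefficients by \citet{CDM}, and to nonstationary series, with errors in probability, by \citet{KW} and \citet{BKW}. The proof of \citet{GL} builds on the last of these and is the only proof of their theorem known to us.

We keep the central idea of \citet{BLW}: condition on every third block of innovations, apply Sakhanenko's theorem, regroup the conditionally Gaussian terms, and apply the theorem again. Our other devices also have precedents. Decompositions by lag appear in \citet{LL} and \citet{LXW}, martingale variances serve as the clock for nonstationary series in \citet{WZ}, and weighted forms of Sakhanenko's inequality for independent variables appear in \citet{Shao} and \citet{WLR}. What we add is the way these are combined, in particular the exact variance identity \eqref{eq:exact} and the truncation \eqref{eq:trunc}.

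\vspace{1em}
\noindent\textbf{Paper organization.} Section~\ref{sec:setup} states the result and Section~\ref{sec:discussion} concludes. Appendix~\ref{app:proof} contains the complete proof. Appendix~\ref{app:log}, which the proof does not use, explains why the rate $\oas{n^{1/p}}$ is out of reach.

\vspace{1em}
\noindent\textbf{Notation.} We write $\norm{X}_p=(\E|X|^p)^{1/p}$, $\norm{X}=\norm{X}_2$, and $\Var$ for variance. The relation $a\lesssim b$ means $a\le Cb$ with a constant $C$ that does not depend on the running indices, and $a\asymp b$ means $a\lesssim b\lesssim a$. We write $R_n=\oas{x_n}$ if $R_n/x_n\to0$ almost surely.

\section{Time-Series Set-Up and Almost Sure Invariance Principle}\label{sec:setup}
\noindent Let $(\eps_i)_{i\in\mathbb Z}$ be i.i.d.\ real random variables. We consider a series $Y_i=\mu_i+X_i$ with deterministic means $\mu_i$ and
\[
X_i=\varphi_i(\eps_i,\eps_{i-1},\dots),\qquad \E[X_i]=0,
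\]
where the measurable functions $\varphi_i$ may vary with $i$. Let $X_{i,\{j\}}$ denote $X_i$ with $\eps_j$ replaced by an independent copy. For $p>2$, the uniform functional dependence measure and its tail sums are
\[
\delta_p(h):=\sup_{i\in\mathbb Z}\norm{X_i-X_{i,\{i-h\}}}_p,\qquad
\Theta_{m,p}:=\sum_{h\ge m}\delta_p(h),\qquad h,m\ge0.
\]
Put $\Sf_n:=\sum_{i=1}^n(Y_i-\mu_i)$ and $\V_n:=\E[\Sf_n^2]$. We need one assumption.

\begin{Ass}[Polynomial Dependence Decay]\label{ass:decay}
For some $p>2$ and some $A>\max\{1,(p-2)/4\}$, we have $\sup_{m\ge0}(m+1)^A\,\Theta_{m,p}<\infty$.
\end{Ass}

\begin{Thm}[Nonstationary ASIP]\label{thm:main}
Let Assumption~\ref{ass:decay} hold, and let $(x_n)_{n\ge1}$ be positive and non-decreasing with $\sum_n x_n^{-p}<\infty$. Then an extension of the probability space carries a standard Brownian motion $\Bro$ such that
\[
\Sf_n=\Bro(\V_n)+\oas{x_n}.
\]
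\end{Thm}

\noindent The proof is in Appendix~\ref{app:proof}. The theorem of \citet{GL} follows at once.

\begin{Cor}[\citealp{GL}, Theorems 2.1 and A.1]\label{cor:GL}
Let $p>2$, and suppose that $\sup_{m\ge0}(m+1)^A\Theta_{m,p}<\infty$ for some $A>\max\{1,A_0\}$, where
\[
A_0:=\frac{p^2-p-2+(p-2)\sqrt{p^2+10p+1}}{4p}.
\]
Then, on an extension of the probability space, $\Sf_n=\Bro(\V_n)+\oas{n^{1/p}\sqrt{\log n}}$ for a standard Brownian motion $\Bro$.
\end{Cor}

\begin{proof}
We have $A_0=(p-2)\bigl(p+1+\sqrt{p^2+10p+1}\bigr)/(4p)>(p-2)/2$, so Assumption~\ref{ass:decay} holds. The sequence $x_n=n^{1/p}\sqrt{\log(n+1)}$ is admissible because $p/2>1$.
\end{proof}

\noindent \citet{GL} also assume stochastic dominance, that is, $\sup_i\P[|X_i|>x]\le C\,\P[Q>x]$ for all $x>0$ and some $Q\in\Lp_p$. We do not use this condition. Theorem~\ref{thm:main} also lowers their factor $\sqrt{\log n}$ to $(\log n)^{\gamma}$ for any $\gamma>1/p$, and it requires only $A>1$ for all $p\le6$.

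\section{Discussion}\label{sec:discussion}
\noindent The two parts of Assumption~\ref{ass:decay} have separate roles. The condition $A>1$ makes $\sum_h h\,\delta_p(h)$ finite, which controls the martingale approximation and the block moments. The condition $A>(p-2)/4$ leaves room for blocks that are long enough to capture the dependence and short enough to have negligible fluctuations. We do not know whether either condition is necessary. The summability condition on $(x_n)$ is sharp under Assumption~\ref{ass:decay}, as Example~\ref{eg:indep} shows.

\appendix
\section*{Appendix}

\section{Proof of Nonstationary ASIP - Theorem~\ref{thm:main}}\label{app:proof}
\noindent Section~\ref{app:tools} fixes notation and lists the results we cite. Section~\ref{app:main} gives the proof. Section~\ref{app:lemma} verifies the one auxiliary lemma, a conditional restatement of Sakhanenko's inequality.

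\subsection{Notation and Standard Tools}\label{app:tools}
\noindent\textbf{Notation.} Write $\delta(h):=\delta_p(h)$. Since $A>1$,
\[
K:=\sum_{h\ge0}(h+1)\delta(h)=\sum_{m\ge0}\Theta_{m,p}<\infty.
\]
Let $\F_j:=\sigma(\eps_j,\eps_{j+1},\dots)$, which decreases in $j$. We call $(d_j)$ \emph{reversed martingale differences} if $d_j$ is $\F_j$-measurable and $\E[d_j\mid\F_{j+1}]=0$. Read backwards, they are ordinary martingale differences. In particular, they are orthogonal when square integrable.

\vspace{6pt}
\noindent\textbf{Tools.} Besides Doob's inequality, martingale convergence and Kronecker's lemma, we use four facts. In the first two, $\alpha>2$, the variables $\xi_1,\dots,\xi_N\in\Lp_\alpha$ are independent and centered, and $C_\alpha$ depends only on $\alpha$.
\begin{itemize}
\item[(T1)] \citep{Ros} $\norm{\sum_i\xi_i}_\alpha\le C_\alpha\bigl[(\sum_i\norm{\xi_i}^2)^{1/2}+(\sum_i\norm{\xi_i}_\alpha^\alpha)^{1/\alpha}\bigr]$.
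\item[(T2)] (\citealp{Sak85}; see also \citealp{Shao,GZ}) The vector $(\xi_i)$ can be coupled with independent $G_i\sim\mathcal N(0,\norm{\xi_i}^2)$ so that
\[
\E\Bigl[\max_{n\le N}\Bigl|\sum_{i\le n}(\xi_i-G_i)\Bigr|^\alpha\Bigr]\le C_\alpha\sum_{i\le N}\E|\xi_i|^\alpha.
\]
\item[(T3)] \citep[Corollary~5.22]{Vil} If two laws on $\mathbb R^N$ depend measurably on a parameter, then a coupling that minimizes the expectation of a given continuous non-negative cost can be chosen measurably in the parameter.
\item[(T4)] \citep[Theorem~6.10]{Kal} If $U,U',V'$ take values in Polish spaces and $U$ has the law of $U'$, then an extension of the space of $U$ carries a $V$ such that $(U,V)$ has the law of $(U',V')$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\noindent\textbf{Outline of the proof.} Part (a) replaces $\Sf_n$ by a sum of reversed martingale differences $D_j$. Part (b) approximates $D_j/x_j$ by differences $d_j$ that involve only two adjacent blocks of innovations. Part (c) constructs i.i.d.\ standard normal $Z_j$ for which $\sum_j(d_j-\norm{d_j}Z_j)$ converges. Part (d) applies Kronecker's lemma.

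\subsubsection{(a) - Martingale Approximation}
\noindent For $j\in\mathbb Z$ and $h\ge0$, define
\[
H_{j,h}:=\E[X_{j+h}\mid\F_j]-\E[X_{j+h}\mid\F_{j+1}]=\E[X_{j+h}-X_{j+h,\{j\}}\mid\F_j].
\]
Then $H_{j,h}$ is a function of $\eps_j,\dots,\eps_{j+h}$, with $\E[H_{j,h}\mid\F_{j+1}]=0$ and $\norm{H_{j,h}}_p\le\delta(h)$. Since $\E[X_i\mid\F_{i+1}]=0$, telescoping and martingale convergence give $X_i=\sum_{h\ge0}H_{i-h,h}$, and this series converges absolutely in $\Lp_p$. Put
\[
D_j:=\sum_{h\ge0}H_{j,h},\qquad \M_n:=\sum_{j=1}^nD_j,\qquad s_n:=\sum_{j=1}^n\norm{D_j}^2.
\]

\begin{Prop}\label{prop:mart}
For every $n\ge1$, $\norm{\Sf_n-\M_n}_p\le2K$ and $|\V_n-s_n|\le4K^2$.
\end{Prop}

\begin{proof}
Write $\Sf_n=\sum_{j\in\mathbb Z}U_j$ and $\M_n=\sum_{j\in\mathbb Z}U_j'$, where
\[
U_j:=\sum_{h\ge0}H_{j,h}\1\{1\le j+h\le n\},\qquad U_j':=\sum_{h\ge0}H_{j,h}\1\{1\le j\le n\}.
\]
For fixed $h$, the two indicators differ for at most $2h$ values of $j$. Hence $\sum_j\norm{U_j-U_j'}_p\le2K$, which gives the first bound. Both $(U_j)$ and $(U_j')$ are reversed martingale differences with norms at most $K$, so
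\[
|\V_n-s_n|=\Bigl|\sum_j\bigl(\norm{U_j}^2-\norm{U_j'}^2\bigr)\Bigr|\le2K\sum_j\norm{U_j-U_j'}\le4K^2.\qedhere
\]
\end{proof}

\subsubsection{(b) - Truncation and Blocking}
\noindent Since $A>(p-2)/4$, we can fix $\beta$ with
\begin{equation}\label{eq:beta}
\frac{p-2}{2pA}<\beta<\frac2p.
\end{equation}
Divide $\{1,2,\dots\}$ into consecutive intervals $I_0,I_1,\dots$ of lengths $m_r:=\lceil(r+1)^{\beta/(1-\beta)}\rceil$, and let $\eta_r:=(\eps_j)_{j\in I_r}$. For $j\in I_r$,
\begin{equation}\label{eq:sizes}
j\asymp(r+1)^{1/(1-\beta)},\qquad m_r\asymp j^\beta,\qquad x_j^{-1}\lesssim j^{-1/p},
\end{equation}
where the last bound holds because $jx_j^{-p}\le\sum_ix_i^{-p}$. For $j\in I_r$, define
\begin{equation}\label{eq:trunc}
T_{j,h}:=H_{j,h}\1\{|H_{j,h}|\le\delta(h)x_j\},\qquad
\tilde H_{j,h}:=\frac{T_{j,h}-\E[T_{j,h}\mid\F_{j+1}]}{x_j},\qquad
d_j:=\sum_{h=0}^{m_r}\tilde H_{j,h}.
\end{equation}
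Each $\tilde H_{j,h}$ is again a function of $\eps_j,\dots,\eps_{j+h}$, and the $d_j$ are reversed martingale differences. Since $m_r\le m_{r+1}$, the block sum $W_r:=\sum_{j\in I_r}d_j$ is a function of $(\eta_r,\eta_{r+1})$.

\begin{Prop}\label{prop:block}
We have $\sum_j\norm{D_j/x_j-d_j}^2<\infty$, and $\sum_r\E|W_r|^\alpha<\infty$ for some $\alpha>p$.
\end{Prop}

\begin{proof}
Let $\alpha>p$ and $\lambda:=\delta(h)x_j$. We may assume $\delta(h)>0$, since otherwise $H_{j,h}=0$. Then $\E[(H_{j,h}-T_{j,h})^2]\le\lambda^{2-p}\delta(h)^p$ and $\E|T_{j,h}|^\alpha\le\lambda^{\alpha-p}\delta(h)^p$. Subtracting a conditional mean does not increase the $\Lp_2$-norm and at most doubles the $\Lp_\alpha$-norm. As $\E[H_{j,h}\mid\F_{j+1}]=0$, it follows that
\begin{equation}\label{eq:three}
\norm{H_{j,h}/x_j-\tilde H_{j,h}}\le\delta(h)x_j^{-p/2},\qquad
\norm{\tilde H_{j,h}}\le\delta(h)x_j^{-1},\qquad
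\norm{\tilde H_{j,h}}_\alpha\le2\delta(h)x_j^{-p/\alpha}.
\end{equation}
The first of these bounds and \eqref{eq:sizes} give, for $j\in I_r$,
\[
\norm{D_j/x_j-d_j}\le Kx_j^{-p/2}+\Theta_{m_r,p}\,x_j^{-1}\lesssim x_j^{-p/2}+j^{-A\beta-1/p}.
\]
This is square summable, because $A\beta+1/p>1/2$ by \eqref{eq:beta}.

For the second claim, fix $h$ and split $I_r$ into its residue classes modulo $h+1$. Within a class, the $\tilde H_{j,h}$ are independent and centered. We apply (T1) and \eqref{eq:three} to each class, and sum over the at most $h+1$ classes and then over $h$. This gives
\[
\norm{W_r}_\alpha\le2C_\alpha K\Bigl[\Bigl(\sum_{j\in I_r}x_j^{-2}\Bigr)^{1/2}+\Bigl(\sum_{j\in I_r}x_j^{-p}\Bigr)^{1/\alpha}\Bigr].
\]
By \eqref{eq:sizes}, $\sum_{j\in I_r}x_j^{-2}\lesssim(r+1)^{-\kappa}$ with $\kappa:=(2/p-\beta)/(1-\beta)$, which is positive by \eqref{eq:beta}. For $\alpha>\max\{p,2/\kappa\}$ we obtain $\sum_r\E|W_r|^\alpha\lesssim\sum_r(r+1)^{-\kappa\alpha/2}+\sum_jx_j^{-p}<\infty$.
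\end{proof}

\subsubsection{(c) - Gaussian Approximation}
\noindent We use (T2) in the following form, which is verified in Section~\ref{app:lemma}.

\begin{Lem}\label{lem:sak}
Let $\G$ be generated by a sequence $\Gamma$ of random variables. Let $\xi_0,\xi_1,\dots$ be conditionally independent given $\G$, with $\sum_i\E|\xi_i|^\alpha<\infty$ for some $\alpha>2$. Suppose that $\Var[\xi_i\mid\G]=\sum_{j\in J_i}v_j^2$ for disjoint finite sets $J_i$ and $\G$-measurable $v_j$. Then an extension of the space carries i.i.d.\ standard normal $Z_j$, independent of $\G$, such that
\[
\sum_{i\ge0}\Bigl(\xi_i-\E[\xi_i\mid\G]-\sum_{j\in J_i}v_jZ_j\Bigr)\quad\text{converges almost surely.}
\]
\end{Lem}

\begin{Prop}\label{prop:gauss}
An extension of the space carries i.i.d.\ standard normal $Z_1,Z_2,\dots$ such that $\sum_j(d_j-\norm{d_j}Z_j)$ converges almost surely.
\end{Prop}

\begin{proof}
Take $\alpha$ from Proposition~\ref{prop:block}. The $\eta_r$ are independent, $W_r$ is a function of $(\eta_r,\eta_{r+1})$, and $\E[W_r\mid\eta_{r+1}]=0$. Let $\G:=\sigma(\eta_0,\eta_3,\eta_6,\dots)$, and for $i\ge0$ put
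\begin{gather*}
L_i:=W_{3i}+W_{3i+1},\qquad R_i:=W_{3i+2},\\
c_i:=\E[L_i\mid\G],\qquad a_i:=\Var[L_i\mid\G]^{1/2},\qquad b_i:=\E[R_i^2\mid\G]^{1/2}.
\end{gather*}
Then $c_i$ and $a_i$ are functions of $\eta_{3i}$, and $b_i$ is a function of $\eta_{3i+3}$. By Jensen's inequality, the $\Lp_\alpha$-norms of $c_i$ and $a_i$ are at most $\norm{L_i}_\alpha$, and that of $b_i$ is at most $\norm{R_i}_\alpha$.

\emph{Conditional step.} Given $\G$, the sum $L_i+R_i$ depends only on $(\eta_{3i+1},\eta_{3i+2})$, so these sums are conditionally independent. We have $\E[R_i\mid\G]=\E[W_{3i+2}\mid\eta_{3i+3}]=0$. Averaging over $\eta_{3i+1}$ alone leaves $R_i$ unchanged, annihilates $W_{3i+1}$, and turns $W_{3i}$ into a function of $\eta_{3i}$. Therefore $\E[L_iR_i\mid\G]=0$, and $L_i+R_i$ has conditional mean $c_i$ and conditional variance $a_i^2+b_i^2$. Lemma~\ref{lem:sak} gives i.i.d.\ standard normal $Z_i',Z_i''$, independent of $\G$, such that
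\begin{equation}\label{eq:first}
\sum_{i\ge0}\bigl(L_i+R_i-c_i-a_iZ_i'-b_iZ_i''\bigr)\quad\text{converges almost surely.}
\end{equation}

\emph{Unconditional step.} Collect the terms that involve $\eta_{3i}$, by setting
\[
\xi_i:=b_{i-1}Z_{i-1}''+c_i+a_iZ_i',\qquad J_i:=I_{3i-1}\cup I_{3i}\cup I_{3i+1},
\]
where $b_{-1}Z''_{-1}=R_{-1}=0$ and $I_{-1}=\emptyset$. Each $\xi_i$ is a function of $(\eta_{3i},Z_{i-1}'',Z_i')$, so the $\xi_i$ are independent. They are centered, $\sum_i\E|\xi_i|^\alpha<\infty$, and orthogonality of the $d_j$ gives
\begin{equation}\label{eq:exact}
\E[\xi_i^2]=\E[b_{i-1}^2]+\E[c_i^2+a_i^2]=\E[R_{i-1}^2]+\E[L_i^2]=\sum_{j\in J_i}\norm{d_j}^2.
\end{equation}
Lemma~\ref{lem:sak}, now with the trivial $\sigma$-field, gives i.i.d.\ standard normal $Z_j$ such that
\begin{equation}\label{eq:second}
\sum_{i\ge0}\Bigl(\xi_i-\sum_{j\in J_i}\norm{d_j}Z_j\Bigr)\quad\text{converges almost surely.}
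\end{equation}

The partial sums of \eqref{eq:first} and \eqref{eq:second} over $i\le n$ add up to
\[
\sum_{j\in J_0\cup\dots\cup J_n}\bigl(d_j-\norm{d_j}Z_j\bigr)+R_n-b_nZ_n''.
\]
The term $R_n-b_nZ_n''$ tends to zero almost surely, since its $\alpha$-th moments are summable. So the desired series converges along the right endpoints of the intervals $J_i$. To fill in the other indices, apply Doob's inequality backwards on $J_i$, separately to $(d_j)$ and to $(\norm{d_j}Z_j)$:
\[
\Bigl\lVert\max_{k\in J_i}\Bigl|\sum_{j\in J_i,\,j\ge k}\bigl(d_j-\norm{d_j}Z_j\bigr)\Bigr|\Bigr\rVert_\alpha
\lesssim\norm{R_{i-1}+L_i}_\alpha+\norm{R_{i-1}+L_i}.
\]
The $\alpha$-th powers of the right side are summable, so these maxima tend to zero almost surely.
\end{proof}

\subsubsection{(d) - Conclusion}
\noindent With $e_j:=D_j/x_j-d_j$, we have
\[
\frac{D_j-\norm{D_j}Z_j}{x_j}=e_j+\bigl(d_j-\norm{d_j}Z_j\bigr)+\bigl(\norm{d_j}-\norm{D_j/x_j}\bigr)Z_j.
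\]
Each of the three terms on the right forms an almost surely convergent series. The $e_j$ are reversed martingale differences with $\sum_j\norm{e_j}^2<\infty$, so the $\Lp_2$-tails $\sum_{j\ge k}e_j$ form a reversed martingale and converge almost surely. The second series converges by Proposition~\ref{prop:gauss}. The third has independent centered terms with variances at most $\norm{e_j}^2$. Kronecker's lemma now gives
\[
\M_n-\sum_{j\le n}\norm{D_j}Z_j=\oas{x_n}.
\]
By (T4), an extension of the space carries a standard Brownian motion with $\Bro(s_n)=\sum_{j\le n}\norm{D_j}Z_j$ for all $n$. Thus $\Sf_n-\Bro(\V_n)=\rho_n+\oas{x_n}$, where
\[
\rho_n:=(\Sf_n-\M_n)+\bigl(\Bro(s_n)-\Bro(\V_n)\bigr).
\]
Proposition~\ref{prop:mart} gives $\sup_n\norm{\rho_n}_p<\infty$. Hence $\sum_n\E|\rho_n/x_n|^p<\infty$ and $\rho_n=\oas{x_n}$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of the Lemma from \ref{app:main}}\label{app:lemma}
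\begin{proof}[Proof of Lemma~\ref{lem:sak}]
We may assume $\E[\xi_i\mid\G]=0$. Divide the indices into consecutive finite intervals $N_1,N_2,\dots$ with $\sum_{i\in N_l}\E|\xi_i|^\alpha\lesssim2^{-l}$. For each $l$ and each value of $\Gamma$, couple the conditional law of $(\xi_i)_{i\in N_l}$ with that of independent $G_i\sim\mathcal N(0,\Var[\xi_i\mid\G])$ so as to minimize the $\alpha$-th moment of
\[
\Delta_l:=\max_{n\in N_l}\Bigl|\sum_{i\in N_l,\,i\le n}(\xi_i-G_i)\Bigr|.
\]
By (T3), the coupling can be chosen measurably in $\Gamma$. Applying (T2) conditionally and taking expectations gives $\E[\Delta_l^\alpha]\lesssim2^{-l}$. Given $\Gamma$, take the product of these couplings over $l$. By conditional independence, this preserves the joint law of $\Gamma$ and $(\xi_i)$. Moreover, $(\Gamma,(G_i))$ has the law of $(\Gamma,(\sum_{j\in J_i}v_jZ_j))$ with $(Z_j)$ i.i.d.\ standard normal and independent of $\Gamma$. Two applications of (T4) place first $(G_i)$ and then $(Z_j)$ on an extension of the original space, with $G_i=\sum_{j\in J_i}v_jZ_j$. Finally, $\sum_l\E[\Delta_l]<\infty$, so $\sum_i(\xi_i-G_i)$ converges almost surely.
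\end{proof}

\section{Additional Discussion: The Logarithmic Factor}\label{app:log}
\noindent Both examples below use an observation of \citet{Breiman}. Brownian increments with bounded variances are almost surely $O(\sqrt{\log n})$, so no coupling can follow rare large increments of $\Sf_n$.

\begin{Eg}[Sharpness of the Summability Condition]\label{eg:indep}\normalfont
Suppose that $x_n\ge1$, $x_n/\sqrt{\log n}\to\infty$ and $\sum_nx_n^{-p}=\infty$. Let the $X_n$, $n\ge1$, be independent, equal to $\pm x_n$ with probability $x_n^{-p}/2$ each and to zero otherwise, and let $X_n=0$ for $n\le0$. Then $\norm{X_n}_p\le1$, so Assumption~\ref{ass:decay} holds and $0\le\V_n-\V_{n-1}\le1$. Almost surely $|X_n|=x_n$ infinitely often, so $\Sf_n=\Bro(\V_n)+\oas{x_n}$ fails for every coupling.
\end{Eg}

\begin{Eg}[Stochastic Dominance Does Not Give the Rate $n^{1/p}$]\label{eg:dom}\normalfont
For $k\ge16$, let $\ell_k:=\lceil\log\log k\rceil$ and $q_k:=1/(k\log k)$. Divide $\{1,2,\dots\}$ into consecutive intervals $(n_{k-1},n_k]$ of lengths $\ell_k$, with $n_{15}=0$, so that $n_k\le k\ell_k$. Take uniform innovations, and let $\zeta_k$ be a function of $\eps_{n_{k-1}+1}$ that equals $\pm(k\ell_k)^{1/p}$ with probability $q_k/2$ each and zero otherwise. Put $X_i:=\zeta_k/\ell_k$ for $n_{k-1}<i\le n_k$, and $X_i:=0$ for $i\le0$.

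In the $k$-th interval, $X_i$ depends on $\eps_{i-h}$ only if $h<\log\log k$, and then $\norm{X_i}_p^p\le1/\log k<e^{-h}$. Hence $\delta_p(h)\le2e^{-h/p}$. With $U$ uniform on $[0,1]$, the variable $Q:=\sup_k(k\ell_k^{1-p})^{1/p}\1\{U\le q_k\}$ stochastically dominates every $|X_i|$, and
\[
\E[Q^p]\lesssim\sum_k(q_k-q_{k+1})\,k\ell_k^{1-p}\lesssim\sum_k\frac{1}{k\log k\,(\log\log k)^{p-1}}<\infty.
\]
So all the assumptions of \citet{GL} hold. Since $\sum_kq_k=\infty$, almost surely $|\Sf_{n_k}-\Sf_{n_{k-1}}|=|\zeta_k|\ge n_k^{1/p}$ infinitely often, while $\V_{n_k}-\V_{n_{k-1}}=\E[\zeta_k^2]$ is bounded. Thus $\Sf_n=\Bro(\V_n)+\oas{n^{1/p}}$ fails for every coupling.
\end{Eg}

\noindent As an intermediate step, Appendix~A of \citet{GL} asserts the error $\oas{n^{1/p}}$ when $\V_n$ is replaced by the variance of the truncated sums. In Example~\ref{eg:dom} their truncation is inactive for large $i$, so that assertion cannot hold in the stated generality. The difficulty lies in the last display of the proof of their Lemma~A.3, where a sum over scales is exchanged with a supremum over time. Their theorem itself is correct, by Corollary~\ref{cor:GL}.

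\end{document}
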